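\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fine gradings on classical Lie algebras]{A short classification of the
fine gradings on classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

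\subjclass[2020]{Primary 17B70; Secondary 17B40}
\keywords{Fine grading, simple Lie algebra, diagonalizable group, triality}

\begin{abstract}
A short proof is given of Elduque's classification of the fine abelian group
gradings on the simple classical Lie algebras over an algebraically closed field
of characteristic $0$. One normal form for bilinear forms handles the outer
gradings of type $A$ together with types $B$, $C$ and $D$, and the gradings that
involve triality are read off the root system $G_2$. For $D_4$ the published
statement has to be corrected: one of the $17$ listed gradings is not fine and
two are repetitions, which leaves $14$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the classification, up to equivalence, of the
fine gradings on the simple classical Lie algebras, and to correct its statement
in type $D_4$. Throughout, the ground field $\bF$ is algebraically closed of
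characteristic $0$.

\smallskip

Havl\'{\i}\v{c}ek, Patera and Pelantov\'a \cite{HPP} described these gradings
over $\mathbb C$ outside type $D_4$, and an approach through associative algebras
was developed in \cite{BSZ,BShZ}. Draper, Mart\'{\i}n and Viruel \cite{DMV}
studied $D_4$. The classification up to equivalence is due to Elduque
\cite[Theorems 4.2, 5.2 and 6.9]{Eld}; see also \cite{EK}. His proof uses graded
division algebras and sesquilinear forms over them and, for $D_4$, composition
algebras and a case analysis in the normalizer of a maximal torus. Yu
\cite{Yu1,Yu2} gave another treatment, by way of compact Lie groups.

For the algebras other than $\frso_8$ we prove Elduque's theorems in full
(Theorems \ref{th:A} and \ref{th:BCD}, with Remark \ref{re:dictionary}). His list
of $17$ gradings on $\frso_8$, which is repeated in \cite[Theorem 6.15]{EK} and
\cite[Theorem 19]{EK15}, is not correct as it stands. Its
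$\bZ^2\times\bZ_2^2$-grading is not fine, and its $\bZ\times\bZ_2^4$- and
$\bZ_2^6$-gradings are equivalent to its $\bZ\times\bZ_2^5$- and
$\bZ_2^7$-gradings. The reason is that a group of inner automorphisms can be
maximal diagonalizable in $PO_8$ and still commute with an outer involution from
another conjugate of $PO_8$. We prove that the remaining $14$ items form a
complete and irredundant list (Theorem \ref{th:D4}). The list in \cite{DMV} also
has $14$ items, but it includes these three and omits three others. We do not know
of an earlier record of this correction.

\smallskip

The idea of the proof is as follows. A diagonalizable group of inner
automorphisms lifts to a linear group, which acts on each irreducible summand of
the natural module by multiples of Pauli matrices. If it preserves a bilinear
form, the summands split off orthogonally, one or two at a time. This does not
require any symmetry of the form, so the same argument serves for all four
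series. For $D_4$, an outer automorphism of order $3$ is produced by extracting a
cube root in the center of a centralizer.

Several ingredients are borrowed. Block diagonal normal forms like ours appear in
\cite{HPP,Eld}. The closest earlier work is Yu's: the commutator form and the
quadratic forms given by squaring are his invariants \cite{Yu1}, and he applies
Steinberg's connectedness theorem to $D_4$ in \cite{Yu2}. The reduction to
automorphisms of order $3$, with centralizers $G_2$ and $PGL_3$, comes from
\cite{DMV}, and commutation factors in the three $8$-dimensional representations
are compared in \cite{EK15}. Unlike \cite{Yu1,Yu2}, we need no separate treatment
of the orthogonal, symplectic and outer cases, no classification of elementary
abelian $2$-subgroups, and no reduction to Levi subgroups. No result of
\cite{Eld} is used.

\medskip

Let us recall the definitions. A \emph{grading} on a finite dimensional algebra
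$L$ is a decomposition $L=\bigoplus_g L_g$, indexed by an abelian group, with
$L_gL_h\subseteq L_{g+h}$. It is \emph{fine} if it has no proper refinement. Two
gradings are \emph{equivalent} if an automorphism carries the nonzero components
of one onto those of the other. The \emph{type} is $(n_1,n_2,\dots)$, where $n_i$
counts the components of dimension $i$.

A subgroup of a linear algebraic group is \emph{diagonalizable} if it is abelian
and its elements are semisimple. A maximal one is called a \emph{MAD}. Taking
common eigenspaces gives a bijection between the conjugacy classes of MADs of
$\Aut L$ and the equivalence classes of fine gradings on $L$, and the
\emph{universal group} of the grading is the character group of the MAD
(\cite{PZ}, \cite[\S1.4]{EK}). So we shall classify MADs.

\smallskip

Sections \ref{se:matrix} and \ref{se:forms} do this for matrix algebras, first
without and then with a bilinear form. Type $A$ follows in Section \ref{se:A},
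the orthogonal and symplectic algebras in Section \ref{se:BCD}, and $D_4$ in
Section \ref{se:D4}.

\section{Pauli matrices and gradings on matrix algebras}\label{se:matrix}

Let $T$ be a finite abelian group with a nondegenerate alternating bicharacter
$\beta:T\times T\to\bF^\times$. If $t_1$ has maximal order $l$, there is $t_2$
such that $\beta(t_1,t_2)$ is a prescribed primitive $l$th root of unity $\zeta$,
and $\langle t_1,t_2\rangle\cong\bZ_l^2$ is an orthogonal summand. By induction,
$T$ is an orthogonal sum of such planes. Hence the groups that occur are those of
the form $K\times K$, and $T$ determines $\beta$ up to isomorphism.

For one plane, put $X_{it_1+jt_2}=x^iy^j$, where
$x=\diag(1,\zeta,\dots,\zeta^{l-1})$ and $y$ is the cyclic shift with
$xy=\zeta yx$. Taking tensor products, we get the \emph{Pauli matrices} $X_t$,
$t\in T$. They act on a space $W$ of dimension $\sqrt{|T|}$ and satisfy
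\begin{equation}\label{eq:Pauli}
X_tX_{t'}\in\bF^\times X_{t+t'},\qquad X_tX_{t'}=\beta(t,t')X_{t'}X_t.
\end{equation}

\begin{lemma}\label{le:Pauli}
\begin{enumerate}
\item The lines $\bF X_t$ are the common eigenspaces of the conjugations by the
Pauli matrices on $\End W$.
\item If operators $Y_t\in GL(U)$ satisfy \eqref{eq:Pauli} and act irreducibly,
then some isomorphism $U\to W$ carries each $Y_t$ to a multiple of $X_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $X_t$ are eigenvectors with distinct characters, and there are
$\dim\End W$ of them. This gives (1). Let $t_i$ be the generators chosen above,
of orders $l_i$. The algebra defined by the relations $y_i^{l_i}=1$,
$y_iy_j=\beta(t_i,t_j)y_jy_i$ has dimension at most $|T|$ and maps onto $\End W$,
so it is $\End W$. After rescaling, the $Y_{t_i}$ satisfy these relations, so $U$
is a simple $\End W$-module.
\end{proof}

\begin{lemma}\label{le:lift}
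Let $A\subseteq GL(V)$ be a subgroup with diagonalizable image in $PGL(V)$, and
let $Z$ be its center. Then $T=A/Z$ is finite, and the commutator is a
nondegenerate alternating bicharacter on $T$. The $A$-module $V$ is completely
reducible, and each irreducible submodule can be identified with $W$ so that
every $a\in A$ acts as a multiple of $X_{aZ}$.
\end{lemma}

\begin{proof}
Commutators in $A$ are scalars, so they define a bicharacter with radical $Z$.
Representatives of distinct cosets of $Z$ are eigenvectors in $\End V$ with
distinct characters of $A$. They are thus linearly independent, and $T$ is
finite. As $Z$ is diagonalizable and has finite index, Maschke's argument gives
complete reducibility. On an irreducible submodule $Z$ acts by scalars, and Lemma
\ref{le:Pauli}(2) applies.
\end{proof}

Let $V=W^k$, and call its summands $W_1,\dots,W_k$ \emph{blocks}. Let $P(T,k)$ be
the group of the matrices
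\[
(c_1,\dots,c_k)\otimes X_t=\diag(c_1X_t,\dots,c_kX_t),\qquad c_i\in\bF^\times,\ t\in T.
\]
Such a matrix is said to lie \emph{over} $t$. The image $M(T,k)$ of $P(T,k)$ in
$PGL(V)$ is diagonalizable and isomorphic to $(\bF^\times)^{k-1}\times T$. Lemma
\ref{le:Pauli}(1) has the following consequence.
\begin{itemize}
\item[$(*)$] If a block diagonal $g\in GL(V)$ commutes up to a scalar with some
element over each $t\in T$, then $g\in P(T,k)$.
\end{itemize}
Indeed, all the blocks of $g$ are eigenvectors with the same character.

\begin{theorem}\label{th:matrix}
Up to conjugacy, the MADs of $PGL_n$ are the groups $M(T,k)$ with
$k\sqrt{|T|}=n$. Each is its own centralizer, and two of them are conjugate if
and only if their groups $T$ are isomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{le:lift}, any diagonalizable subgroup is conjugate to a subgroup of
some $M(T,k)$. Let the class of $g$ centralize $M(T,k)$. The commutators of $g$
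with the connected group of elements over $0$ are scalars of determinant $1$, so
they are trivial. Hence $g$ is block diagonal, and $g\in P(T,k)$ by $(*)$.
Finally, $T$ is the group of components of $M(T,k)$.
\end{proof}

\section{Matrix algebras with a bilinear form}\label{se:forms}

Let $B$ be a nondegenerate bilinear form on $V$, with no symmetry assumed. Its
\emph{adjoint} $\varphi_B$ and its \emph{asymmetry} $u\in GL(V)$ are defined by
\[
B(rv,w)=B(v,\varphi_B(r)w),\qquad B(w,v)=B(v,uw).
\]
Then $u$ is a central element of the isometry group $O(B)$, and $\varphi_B^2$ is
the conjugation $\Int u$. Every antiautomorphism of $\End V$ is the adjoint of a
form, which is unique up to a scalar. Hence the centralizer of $\varphi_B$ in
$PGL(V)$ is $PO(B)=O(B)/\{\pm1\}$.

In this section $T=\bZ_2^{2m}$, and $Sp(T)$ is the group of its automorphisms
that preserve $\beta$. The $X_t$ are now signed permutation matrices, so
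\[
X_t^2=\kappa(t)\in\{\pm1\},\qquad X_t^\tp=X_t^{-1}=\kappa(t)X_t.
\]
A \emph{quadratic form} will mean a map $q:T\to\{\pm1\}$ with
$q(t+t')=q(t)q(t')\beta(t,t')$. The map $\kappa$ is one, and $T$ acts simply
transitively on the quadratic forms by the \emph{translations}
$q\mapsto q^d=q\,\beta(d,\cdot)$. For $q=\kappa^d$ put $\Delta_q=X_d$ and
$b_q(v,w)=v^\tp\Delta_qw$. Then
\begin{equation}\label{eq:bq}
b_q(X_tv,w)=q(t)\,b_q(v,X_tw).
\end{equation}
The form $b_q$ is symmetric or skew according to the \emph{sign} of $q$, which is
$\kappa(d)=2^{-m}\sum_tq(t)$. By Lemma \ref{le:Pauli}(1), applied to its Gram
matrix, any bilinear form on $W$ for which all the $X_t$ are similitudes is a
multiple of some $b_q$.

\begin{definition}
A \emph{datum} of degree $n$ is a tuple $\cD=(m;q_1,\dots,q_p;s)$, where
$m,p,s\ge0$, $n=2^m(p+2s)$, and the $q_i$ are quadratic forms on $\bZ_2^{2m}$. It
is \emph{admissible} unless $(p,s)=(2,0)$ and $q_1=q_2$. Two data are
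\emph{equivalent} if they differ by a reordering of the $q_i$ and the action of
an element of $Sp(T)$. We write $\cD^t$ for the result of translating all the
$q_i$ by $t$, and call $\cD'$ \emph{weakly equivalent} to $\cD$ if it is
equivalent to some $\cD^t$.
\end{definition}

Given $\cD$ and $\nu\in(\bF^\times)^s$, put $k=p+2s$ and let $B_{\cD,\nu}$ be the
form on $W^k$ with block Gram matrix
\[
\Delta=\diag\Bigl(\Delta_{q_1},\dots,\Delta_{q_p},
\bigl(\begin{smallmatrix}0&1\\ \nu_1&0\end{smallmatrix}\bigr),\dots,
\bigl(\begin{smallmatrix}0&1\\ \nu_s&0\end{smallmatrix}\bigr)\Bigr).
\]
Its asymmetry $\Delta^{-1}\Delta^\tp$ is diagonal. By \eqref{eq:bq}, its
isometries in $P(T,k)$ form the group
\begin{equation}\label{eq:AD}
A(\cD)=\bigl\{(c_1,\dots,c_p,z_1,z_1^{-1},\dots,z_s,z_s^{-1})\otimes X_t:\
c_i^2=\kappa(t)q_i(t)\bigr\}.
\end{equation}
Put $M(\cD)=A(\cD)/\{\pm1\}$. The center $Z\cong\{\pm1\}^p\times(\bF^\times)^s$
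of $A(\cD)$ consists of the elements over $0$, and its weight spaces are the
blocks. Moreover,
\begin{equation}\label{eq:square}
a^2|_{W_i}=q_i(t)\qquad\text{if $a\in A(\cD)$ lies over $t$ and $i\le p$.}
\end{equation}

\begin{proposition}\label{pr:normal}
Let $A\subseteq O(B)$ be the preimage of a diagonalizable subgroup of $PO(B)$,
and assume $u\in A$. Then some isometry from $B$ to a form $B_{\cD,\nu}$ carries
$A$ into $A(\cD)$, where $4^m$ is the index of the center of $A$.
\end{proposition}

\begin{proof}
The commutators in $A$ are scalar isometries, that is, $\pm1$. So the group $T$
of Lemma \ref{le:lift} is $\bZ_2^{2m}$. Since $u\in A$, the left and right
orthogonals of a submodule coincide, and they are submodules. By induction, it
suffices to find one block, or one pair of blocks, of the required kind in any
nonzero nondegenerate submodule.

If $B$ is nonzero on an irreducible submodule $U$, identify $U$ with $W$ by Lemma
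\ref{le:lift}. Then $B|_U$ is a nonzero multiple of some $b_q$, and we rescale
the identification to make it $b_q$.

Otherwise, take irreducible submodules $U,U'$ with $B(U,U')\neq0$. Both are
totally isotropic and their pairing is perfect. Identify $U$ with $W$ as before,
and $U'$ with $W$ so that $B(v,w)=v^\tp w$ for $v\in U$, $w\in U'$. An element of
$A$ that acts on $U$ as $cX_t$ acts on $U'$ as the inverse transpose
$c^{-1}X_t$. Also $B(w,v)=B(v,uw)=\nu\,v^\tp w$, where $\nu$ is the scalar by
which the central element $u$ acts on $U'$.
\end{proof}

\begin{theorem}\label{th:forms}
\begin{enumerate}
\item $M(\cD)$ is a MAD of $PO(B_{\cD,\nu})$ if and only if $\cD$ is admissible.
If $B$ has semisimple asymmetry, every MAD of $PO(B)$ is carried onto one of
these groups by an isometry.
\item If an isometry from $B_{\cD,\nu}$ to $B_{\cD',\nu'}$ carries $M(\cD)$ onto
$M(\cD')$, then $\cD$ and $\cD'$ are equivalent. Conversely, such an isometry
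exists if $\cD$ and $\cD'$ are equivalent and $\nu=\nu'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g$ be an isometry with $gag^{-1}=\pm a$ for all $a\in A(\cD)$. Then $g$
commutes with all squares in $A(\cD)$. These include the identity component of
$Z$, so $g$ preserves each of the last $2s$ blocks. For $i\le p$, let $r_i\in Z$
act as $-1$ on $W_i$ and as $1$ on the other blocks. If $g$ commutes with every
$r_i$, it is block diagonal, and $g\in A(\cD)$ by $(*)$. If $gr_ig^{-1}=-r_i$,
the two eigenspaces of $r_i$ have the same dimension. Then $(p,s)=(2,0)$, $g$
interchanges $W_1$ and $W_2$, and $q_1=q_2$ by \eqref{eq:square}.

Thus $M(\cD)$ is its own centralizer if $\cD$ is admissible. If it is not, the
interchange of the two blocks enlarges $M(\cD)$. The last assertion follows from
Proposition \ref{pr:normal}, because a MAD contains the central semisimple class
of $u$.

(2) The isometry carries $Z$ to the center of $A(\cD')$, so it induces an
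isomorphism of the groups $T$ that preserves $\beta$. It carries blocks to
blocks, and the first $p$ blocks are those on which the form is nonzero. Now
\eqref{eq:square} shows that the data are equivalent.

Conversely, after permuting blocks we may assume $q_i=q_i'\circ\alpha$ with
$\alpha\in Sp(T)$. Lemma \ref{le:Pauli}(2) gives $f\in GL(W)$ with
$fX_tf^{-1}\in\bF X_{\alpha(t)}$ for all $t$. The inverse transpose $f'$ of $f$
has the same property, since each $X_t$ is orthogonal. The form $b_{q_i'}(fv,fw)$
satisfies \eqref{eq:bq} for $q_i$, so it is a multiple of $b_{q_i}$. Hence
$\diag(c_1f,\dots,c_pf,f,f',\dots,f,f')$ is an isometry for suitable scalars
$c_i$, and it normalizes $P(T,k)$.
\end{proof}

\begin{remark}\label{re:dictionary}
These invariants are those of \cite{Eld} in another guise. The algebra
$D=\End W$, graded by the lines $\bF X_t$, is the graded division algebra used
there. Its class $\mathcal I(R,\Gamma)$ amounts to that of $T$, and its graded
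automorphisms induce exactly $Sp(T)$. The fine $\varphi_B$-gradings are the
gradings defined by the MADs of $PO(B)$.

To $M(\cD)$ correspond the transposition $\tau$ of $D$ and the elements
$d_i=\Delta_{q_i}$, and the involution $x\mapsto d_i^{-1}x^\tau d_i$ multiplies
$X_t$ by $q_i(t)$. For homogeneous $z$, this involution is unchanged if $\tau$
and $d_i$ are replaced by $x\mapsto zx^\tau z^{-1}$ and $zd_i$. If only the $d_i$
are replaced, all the $q_i$ are translated by the degree of $z$. So equality of
the invariants $\mathcal I_2(R,\varphi,\Gamma)$ means equivalence of data, and
equality of the invariants $\mathcal I(R,\varphi,\Gamma)$ means weak equivalence.
\end{remark}

\section{Fine gradings on the special linear Lie algebras}\label{se:A}

We have $\Aut\frsl_2=PGL_2$. For $n\ge3$, the group $\Aut\frsl_n$ is the union of
$PGL_n$ and the coset of \emph{outer} automorphisms $-\varphi_B$
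\cite[Chapter IX]{Jac}.

Let $n\geq 3$. As $(-\varphi_B)^2=\Int u$, the automorphism $-\varphi_B$ is
semisimple if and only if $u$ is. In that case the MADs containing it are the
groups $M\cup(-\varphi_B)M$, with $M$ a MAD of $PO(B)$. By Theorem
\ref{th:forms}, the MADs not contained in $PGL_n$ are therefore the conjugates of
the groups
\[
N(\cD,\nu)=\langle-\varphi_{B_{\cD,\nu}},\,M(\cD)\rangle,\qquad\text{$\cD$ admissible.}
\]
It remains to see what happens when another outer element of this group is
chosen.

\begin{lemma}\label{le:twist}
Let $\cD$ be admissible, let $a\in A(\cD)$ be as in \eqref{eq:AD}, and put
$\nu_j'=\kappa(t)z_j^2\nu_j$. Some element of $PGL_n$ conjugates $N(\cD,\nu)$ to
$N(\cD^t,\nu')$ and $\Int(a^{-1})\varphi_{B_{\cD,\nu}}$ to
$\varphi_{B_{\cD^t,\nu'}}$.
\end{lemma}

\begin{proof}
The antiautomorphism $\Int(a^{-1})\varphi_{B_{\cD,\nu}}$ is the adjoint for the
Gram matrix $\Delta a$. Its diagonal blocks are multiples of the
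$\Delta_{q_i^t}$, followed by the matrices
$\Bigl(\begin{smallmatrix}0&z_j^{-1}X_t\\ \nu_jz_jX_t&0\end{smallmatrix}\Bigr)$.
Rescale the first $p$ blocks, and change basis by $\diag(1,z_jX_t^{-1})$ in the
$j$th pair. This produces the Gram matrix of $B_{\cD^t,\nu'}$. The change of
basis normalizes $P(T,k)$, so it carries $N(\cD,\nu)$ into $N(\cD^t,\nu')$, and
onto it by maximality.
\end{proof}

Taking $t=0$, we see that the conjugacy class of $N(\cD,\nu)$ does not depend on
$\nu$. We denote it by $N(\cD)$.

\begin{theorem}\label{th:A}
Up to equivalence, $\frsl_2$ has two fine gradings, defined by $M(0,2)$ and
$M(\bZ_2^2,1)$. For $n\ge3$, the fine gradings on $\frsl_n$ are, up to
equivalence, those defined by:
\begin{enumerate}
\item[(a)] the groups $M(T,k)$ with $k\sqrt{|T|}=n$, where $k\ge3$ if $2T=0$;
\item[(b)] the groups $N(\cD)$, with $\cD$ admissible of degree $n$.
\end{enumerate}
No grading in \textup{(a)} is equivalent to one in \textup{(b)}. Two gradings in
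\textup{(a)} are equivalent if and only if their groups $T$ are isomorphic, and
two in \textup{(b)} if and only if their data are weakly equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{th:matrix} settles $n=2$, so let $n\ge3$. If $M(T,k)$ is not maximal
in $\Aut\frsl_n$, it commutes with some $\varphi_B$, and $P(T,k)$ consists of
similitudes of $B$. Then the commutators are $\pm1$, so $2T=0$. The multiplier of
$(c_1,\dots,c_k)\otimes1$ equals $c_ic_j$ whenever $B(W_i,W_j)\ne0$, so there is
only one such set $\{i,j\}$. By nondegeneracy it contains every index, and
$k\le2$. Conversely, if $2T=0$ and $k\le2$, then $M(T,k)=M(\cD)$ with
$(p,s)=(1,0)$ or $(0,1)$, and this is properly contained in $N(\cD,\nu)$.

The groups in (a) lie in the normal subgroup $PGL_n$, and those in (b) do not.
The groups in (a) are distinguished by their groups of components. Weakly
equivalent data give conjugate groups by Lemma \ref{le:twist} and Theorem
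\ref{th:forms}(2).

Finally, let $g$ conjugate $N(\cD,\nu)$ to $N(\cD',\nu')$. Multiplying $g$ by an
element of $N(\cD,\nu)$, we may assume $g\in PGL_n$. Some outer element of
$N(\cD,\nu)$ is sent to $-\varphi_{B_{\cD',\nu'}}$. By Lemma \ref{le:twist}, after
translating $\cD$ and changing $\nu$, we may assume that this element is
$-\varphi_{B_{\cD,\nu}}$. Then $g$ is induced by an isometry, and Theorem
\ref{th:forms}(2) applies.
\end{proof}

\begin{example}
For $\frsl_8$ there are five groups in (a). In (b) there are $5$, $8$, $2$ and
$1$ classes with $m=0,1,2,3$. (For $m=1$, the translations and $Sp(T)$ generate
all permutations of the four quadratic forms.) This gives the $21$ gradings found
in \cite{Eld}.
\end{example}

\section{The orthogonal and symplectic Lie algebras}\label{se:BCD}

Let $B$ be symmetric ($\varepsilon=1$) or skew ($\varepsilon=-1$) on a space of
dimension $n$, and let $L=\{r\in\End V:\varphi_B(r)=-r\}$. For $n\ge5$ we have
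$\Aut L=PO(B)$, provided that $n\ne6,8$ if $\varepsilon=1$
\cite[Chapter IX]{Jac}. Since $\frso_3\cong\frsp_2\cong\frsl_2$,
$\frsp_4\cong\frso_5$ and $\frso_6\cong\frsl_4$, the only simple algebra left out
of this section and the previous one is $\frso_8$.

The form $B_{\cD,\nu}$ is isometric to $B$ if and only if $\cD$ has degree $n$,
every $q_i$ has sign $\varepsilon$, and every $\nu_j$ equals $\varepsilon$. So
Theorem \ref{th:forms} gives the classification at once.

\begin{theorem}\label{th:BCD}
Let $n\ge5$, with $n\ne6,8$ if $\varepsilon=1$. Up to equivalence, the fine
gradings on $L$ are those defined by the groups $M(\cD)$, where $\cD$ is
admissible of degree $n$ and all its quadratic forms have sign $\varepsilon$. Two
of them are equivalent if and only if their data are equivalent. \qed
\end{theorem}

The next result gives the groups and types. It is valid for every $n$.

\begin{proposition}\label{pr:types}
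The character group of $M(\cD)$ is $\bZ^s\times\bZ_2^{2m}$ if $p=0$. If $p\ge1$,
it is $\bZ^s\times\bZ_2^{2m+p-1-2r}\times\bZ_4^r$, where $2^r$ is the order of
the group generated by the characters $q_1q_i$ of $T$.

The nonzero eigenspaces of $M(\cD)$ in $L$ are lines, except possibly those
formed by block diagonal matrices. There is one of these for each $t\in T$, of
dimension $s+\#\{i:q_i(t)=-1\}$.
\end{proposition}

\begin{proof}
The identity component of $M(\cD)$ is a torus of dimension $s$, and it is a
direct factor. The group of components is $T$ if $p=0$. If $p\geq 1$, it is the
group of matrices $(c_1,\dots,c_p)\otimes X_t$ modulo $\pm1$, of order
$2^{2m+p-1}$. By \eqref{eq:square}, it has exponent dividing $4$ and its squares
form a group of order $2^r$.

Let $W_{i'}$ be the block paired with $W_i$ by $B$, and let $\chi_i$ be the
weight of $Z$ on $W_i$. Then $Z$ acts on $E_{ij}\otimes\End W$ by
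$\chi_i\chi_{j'}$. This character is trivial only if $i=j$, and otherwise it
determines the set $\{i,j'\}$. Within $E_{ij}\otimes\End W$, the eigenspaces of
$A(\cD)$ are the lines spanned by the $E_{ij}\otimes X_t$. Hence an eigenspace in
$\End V$ with nontrivial $Z$-weight is one line, or the sum of two lines
interchanged by $\varphi_B$. It meets $L$ in dimension at most $1$.

The other eigenspaces are $\bigoplus_iE_{ii}\otimes\bF X_t$. Here $\varphi_B$
multiplies the $i$th line by $q_i(t)$ for $i\le p$, and interchanges the
remaining lines in pairs.
\end{proof}

\section{Triality and the fine gradings on $\frso_8$}\label{se:D4}

Let $G=\Aut\frso_8$. Its identity component is $G^0=PSO_8$, we have
$G/G^0\cong S_3$, and $H=PO_8$ is the preimage of a subgroup of order $2$. The
group $G$ acts on $Spin_8$, and $S_3$ permutes faithfully the three nontrivial
central elements (\cite[Chapter IX]{Jac}, \cite[\S35]{KMRT}). So a MAD of $G$
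either is conjugate to a MAD of $H$ or has image of order $3$ in $S_3$.

We begin with the second case, for which we use two theorems of Steinberg
\cite[Theorems 7.5 and 8.1]{St}. A semisimple automorphism of a connected linear
algebraic group stabilizes a Borel subgroup and a maximal torus in it. If the
group is semisimple and simply connected, the fixed subgroup is connected and
reductive.

Fix Chevalley generators $e_i,f_i$ for simple roots $\alpha_0,\dots,\alpha_3$,
with $\alpha_0$ the central node. The $\alpha_i$ are coordinates on the
corresponding maximal torus $E$ of $G^0$. Let $\theta\in G$ permute the indices
$1,2,3$ of the generators cyclically. Its fixed subgroup in $E$ is the torus $S$
given by $\alpha_1=\alpha_2=\alpha_3$. The restrictions $\lambda$ of $\alpha_1$
and $\mu$ of $\alpha_0$ form a basis of the character group $\Lambda$ of $S$. The
nonzero weights of $S$ on $\frso_8$ form the root system $G_2$:
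\[
\text{short: }\pm\lambda,\ \pm(\lambda+\mu),\ \pm(2\lambda+\mu);\qquad
\text{long: }\pm\mu,\ \pm(3\lambda+\mu),\ \pm(3\lambda+2\mu).
\]
Let $\omega$ be a primitive cube root of $1$. A short weight space is the sum of
three root spaces permuted by $\theta$, so $\theta$ has eigenvalues
$1,\omega,\omega^2$ on it. A long weight space is a line on which $\theta$ is the
identity, as $e_1,e_2,e_3$ commute and so do $f_1,f_2,f_3$. On the zero weight
space the eigenvalues are $1,1,\omega,\omega^2$.

\begin{lemma}\label{le:coset}
Every semisimple element of $G^0\theta$ is conjugate to $x\theta$ for some
$x\in S$, and the class of $x\theta$ depends only on $\lambda(x)^3$ and $\mu(x)$.
The centralizer $C_x$ of $x\theta$ in $G^0$ is connected and reductive, with
maximal torus $S$ and root system
\[
\Psi_x=\{\gamma\text{ long}:\gamma(x)=1\}\cup\{\gamma\text{ short}:\gamma(x)^3=1\}.
\]
\end{lemma}

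\begin{proof}
By Steinberg's first theorem, the element is conjugate to $y\theta$ with
$y\in E$. Conjugation by $E$ leaves $\alpha_0(y)$ unchanged and multiplies
$(\alpha_1(y),\alpha_2(y),\alpha_3(y))$ by an arbitrary triple of product $1$.
This proves the first assertion.

Put $g=x\theta$. It fixes no nontrivial central element of $Spin_8$, so
$w\mapsto w\,g(w)^{-1}$ is a bijection of the center. Hence each element of $C_x$
has a lift fixed by $g$, and $C_x$ is connected and reductive by Steinberg's
second theorem. Its Lie algebra is the fixed subalgebra of $g$, which is read off
the eigenvalues above.
\end{proof}

\begin{proposition}\label{pr:triality}
Up to conjugacy, exactly three MADs of $G$ have image of order $3$ in $S_3$.
Their gradings have universal groups $\bZ^2\times\bZ_3$, $\bZ_2^3\times\bZ_3$ and
$\bZ_3^3$, and types $(26,1)$, $(14,7)$ and $(24,2)$.
\end{proposition}

\begin{proof}
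We may assume that such a MAD $M$ contains $g=x\theta$ with $x\in S$. Then $M$ is
generated by $g$ and a subgroup of $C_x$. By maximality it contains the center
$Z_x\subseteq S$ of $C_x$, and $g^3=x^3\in Z_x$.

The character group $\Lambda/\bZ\Psi_x$ of $Z_x$ has no $3$-torsion. Indeed,
every root is primitive in $\Lambda$, and two independent roots span a sublattice
of index $1$ or $2$ unless both are long. Two independent long roots span a
lattice containing $3\Lambda$. If they lie in $\Psi_x$, then $x^3=1$, so $\Psi_x$
contains the short roots, and these span $\Lambda$.

It follows that $g^3=z^3$ for some $z\in Z_x$. Replacing $g$ by $z^{-1}g$, we get
$x^3=1$. By Lemma \ref{le:coset} we may then take $\lambda(x)=1$. We may also
take $\mu(x)\in\{1,\omega\}$, because the Chevalley involution commutes with
$\theta$ and inverts $S$. If $\mu(x)=1$, then $C_x$ is the group $G_2$. If
$\mu(x)=\omega$, then $\Psi_x$ consists of the short roots and $C_x\cong PGL_3$.
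The centralizer of $g$ in $G$ is $\langle g\rangle\times C_x$, so the MADs
containing $g$ are the groups $\langle g\rangle\times M_0$, with $M_0$ a MAD of
$C_x$. For both values of $\mu(x)$, the choice $M_0=S$ gives
$\langle\theta\rangle\times S$.

By Theorem \ref{th:matrix}, the only other MAD of $PGL_3$ is $\bZ_3^2$. Let $M_0$
be a MAD of $G_2$ that is not a torus, and let $1\ne y\in M_0$. The centralizer
of $y$ is connected, and its roots form a proper closed subsystem, so it is a
torus, $GL_2$, $SL_3$ or $SO_4$. In the first three groups, every diagonalizable
subgroup lies in a torus. Hence the centralizer is $SO_4$, and $y$ is its central
involution. As $y$ was arbitrary, $M_0$ is an elementary abelian $2$-subgroup of
$SO_4$, so it is diagonal in an orthonormal basis. The diagonal subgroup
$\bZ_2^3$ contains $y$ and is its own centralizer in $SO_4$, so it is a MAD of
$G_2$. It is unique up to conjugacy, since the Weyl group permutes the three
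involutions of $S$ transitively.

It remains to find the types. The eigenspace of $g$ for the eigenvalue $1$ has
the weights $0,0$ and $\Psi_x$. Each of the other two has the weight $0$, the six
short roots and, if $\mu(x)=\omega$, three long roots. For $M_0=S$ this gives
$(26,1)$. For finite $M_0$, let $\rho$ be the sum of its nontrivial characters.
\begin{itemize}
\item If $M_0=\bZ_2^3$, its nontrivial elements are conjugate in $C_x$ to the
point $(\lambda,\mu)=(1,-1)$ of $S$. Its traces on the three eigenspaces, of
dimensions $14,7,7$, are $-2,-1,-1$. The characters are $2\rho,\rho,\rho$, and
the type is $(14,7)$.
\item If $M_0=\bZ_3^2$, its nontrivial elements are conjugate in $C_x$ to the
class of $\diag(1,\omega,\omega^2)$, hence to the point
$(\lambda,\mu)=(\omega,1)$. The dimensions are $8,10,10$ and the traces are
$-1,1,1$. The characters are $\rho,\rho+2,\rho+2$, and the type is
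$(24,2)$.\qedhere
\end{itemize}
\end{proof}

We turn to the MADs of $H$. By Theorem \ref{th:forms}, they correspond to the
classes of admissible data of degree $8$ whose forms have sign $+1$.

For $m=0$ there is one quadratic form. For $m=1$ there are three of sign $+1$.
Each takes the value $-1$ at exactly one point, and $Sp(T)\cong S_3$ permutes
them, so only their multiplicities matter. For $m\geq 2$, the forms of sign $+1$
are all equivalent to $\kappa$ (Arf). A pair of distinct such forms is equivalent
to $(\kappa,\kappa^d)$ with $d\neq0$ and $\kappa(d)=1$, and the isometry group of
$\kappa$ is transitive on these $d$ (Witt).

We obtain the fifteen groups $M_i$ of the following table, numbered as in
\cite[Theorem 6.9]{Eld}.
\[
\begin{array}{c|c|c|l|l|c}
i&(m,p,s)&\text{multiplicities}&\text{character group}&\text{type}&\text{in }G^0\\ \hline
1&(0,0,4)&&\bZ^4&(24,0,0,1)&\text{yes}\\
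2&(0,2,3)&2&\bZ^3\times\bZ_2&(25,0,1)&\text{no}\\
3&(0,4,2)&4&\bZ^2\times\bZ_2^3&(26,1)&\text{no}\\
4&(0,6,1)&6&\bZ\times\bZ_2^5&(28)&\text{no}\\
5&(0,8,0)&8&\bZ_2^7&(28)&\text{no}\\
6&(1,0,2)&&\bZ^2\times\bZ_2^2&(20,4)&\text{yes}\\
7&(1,2,1)&2&\bZ\times\bZ_2^3&(25,0,1)&\text{yes}\\
8&(1,2,1)&1,1&\bZ\times\bZ_2\times\bZ_4&(24,2)&\text{no}\\
9&(1,4,0)&4&\bZ_2^5&(24,0,0,1)&\text{yes}\\
10&(1,4,0)&3,1&\bZ_2^3\times\bZ_4&(25,0,1)&\text{no}\\
11&(1,4,0)&2,2&\bZ_2^3\times\bZ_4&(24,2)&\text{yes}\\
11'&(2,2,0)&1,1&\bZ_2^3\times\bZ_4&(24,2)&\text{yes}\\
12&(1,4,0)&2,1,1&\bZ_2\times\bZ_4^2&(26,1)&\text{no}\\
13&(2,0,1)&&\bZ\times\bZ_2^4&(28)&\text{yes}\\
14&(3,1,0)&1&\bZ_2^6&(28)&\text{yes}
\end{array}
\]
The groups and types come from Proposition \ref{pr:types}. In row $11'$, the
number of points where both forms are $-1$ is
$\frac14\sum_t(1-q_1(t))(1-q_2(t))=2$.

The last column is a determinant computation in \eqref{eq:AD}, to which the
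paired blocks contribute $1$. For $m=0$, the value $-1$ occurs if and only if
$p>0$. For $m\ge2$, we have $\det(c_iX_t)=1$. For $m=1$,
\begin{equation}\label{eq:det}
\det(c_iX_t)=-q_i(t)\qquad(t\ne0),
\end{equation}
so the value $-1$ occurs if and only if some multiplicity is odd.

\begin{proposition}\label{pr:fusion}
\begin{enumerate}
\item The groups $M_i$ with $i\neq6,13,14$ are MADs of $G$.
\item $M_6$, $M_{13}$ and $M_{14}$ are conjugate in $G$ to the proper subgroups
$M_3\cap G^0$, $M_4\cap G^0$ and $M_5\cap G^0$ of $M_3$, $M_4$ and $M_5$.
\item $M_{11}$ and $M_{11'}$ are conjugate in $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $M_i\not\subseteq G^0$, its centralizer lies in $H$, because a
transposition generates its own centralizer in $S_3$. So $M_i$ is a MAD of $G$.

Now suppose that $M_i\subseteq G^0$ lies properly in a MAD $M$ of $G$. Then
$M_i=M\cap G^0$, and $M$ is conjugate to a group marked ``no'' or to a group of
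Proposition \ref{pr:triality}. So the dimension and the number of components of
$M_i$ form one of the pairs
\[
(3,1),\ (2,4),\ (1,16),\ (0,64),\ (1,4),\ (0,16),\ (2,1),\ (0,8),\ (0,9).
\]
But for $i=1,7,9,11,11'$ the pair is $(4,1)$, $(1,8)$ or $(0,32)$.

For (2) and (3) we compute commutators in $Spin_8$, inside the Clifford algebra.
Since $\theta$ moves the central element $-1$, the image of $\theta(-1)$ in
$SO_8$ is $-\mathrm{id}$. Thus, if two elements of $Spin_8$ commute or
anticommute, the images in $SO_8$ of their transforms by $\theta$ do the same.

(2) Let $M$ be $M_3$, $M_4$ or $M_5$, so that $p=4$, $6$ or $8$, and put
$K=M\cap G^0$. The preimage of $K$ in $Spin_8$ is generated by a torus central in
it and by the products $v_I$ of an even number of the orthonormal vectors
$v_1,\dots,v_p$ spanning the first $p$ blocks. We have
$v_Iv_J=(-1)^{|I\cap J|}v_Jv_I$. On the even subsets of $\{1,\dots,p\}$, this
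alternating form has rank $p-2$.

By Proposition \ref{pr:normal}, $\theta K\theta^{-1}$ therefore lies in a
conjugate of some $M(\cD)$ with $m=p/2-1$ and $s\ge\dim K=4-p/2$. These
conditions single out $M_6$, $M_{13}$ and $M_{14}$, respectively. In each case
that group has the same dimension as $K$ and the same number $2^{p-2}$ of
components, so the inclusion is an equality.

(3) In $M_{11}$, the blocks are planes. The element $r_i$, which is $-1$ on $W_i$
and $1$ elsewhere, lifts to the product of an orthonormal basis of $W_i$. These
lifts commute with each other, and a lift of $a\in A(\cD)$ conjugates the $i$th
one to $\det(a|_{W_i})$ times itself.

Number the blocks so that $q_1\ne q_2$. By \eqref{eq:det}, there are
$a_1,a_2\in A(\cD)$ with $\det(a_j|_{W_i})=-1$ for $i=j$ and $+1$ for $i\neq j$
($i,j\in\{1,2\}$). After applying $\theta$, the commutator form on
$r_1,r_2,a_1,a_2$, written additively, has the nonsingular matrix
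$\bigl(\begin{smallmatrix}0&I_2\\ I_2&*\end{smallmatrix}\bigr)$. Hence
$\theta M_{11}\theta^{-1}$, which is a MAD of $H$ by (1), has $m\ge2$. Its
character group is $\bZ_2^3\times\bZ_4$, so it is conjugate to $M_{11'}$.
\end{proof}

The classification is now complete.

\begin{theorem}\label{th:D4}
The Lie algebra $\frso_8$ has exactly $14$ fine gradings up to equivalence. They
are the eleven gradings in rows $1$--$5$ and $7$--$12$ of the table, with row
$11'$ omitted, and the three gradings of Proposition \ref{pr:triality}. Their
universal groups and types are the ones stated there.

The grading in row $6$ is not fine. Those in rows $11'$, $13$ and $14$ are
equivalent to those in rows $11$, $4$ and $5$, respectively.
\end{theorem}

\begin{proof}
By Propositions \ref{pr:triality} and \ref{pr:fusion}, the fourteen groups are
MADs of $G$, and every MAD is conjugate to one of them. No two share both the
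universal group and the type. By Proposition \ref{pr:fusion}(2), the gradings in
rows $6$, $13$ and $14$ are equivalent to coarsenings of those in rows $3$, $4$
and $5$. The types show that the first coarsening is proper and the other two are
not.
\end{proof}

\begin{remark}
The equivalence of rows $5$ and $14$ can be checked by hand. Let $x,y$ be the
$2\times2$ Pauli matrices and $w=xy$. Consider the matrices
$\gamma_1,\dots,\gamma_7$ given by
\begin{gather*}
w\otimes w\otimes w,\quad 1\otimes x\otimes w,\quad 1\otimes y\otimes w,\quad
x\otimes w\otimes1,\\
y\otimes w\otimes1,\quad w\otimes1\otimes x,\quad w\otimes1\otimes y.
\end{gather*}
They are skew, they anticommute, and their squares are $-1$. So
$v_iv_8\mapsto\gamma_i$ defines a representation of the even Clifford algebra,
which restricts to an isomorphism from $\frso_8=\bigoplus_{i<j}\bF v_iv_j$ onto
the skew $8\times8$ matrices. It carries the $28$ components $\bF v_iv_j$ of row
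$5$ to the lines spanned by the $28$ skew Pauli matrices, which are the
components of row $14$.

The failure of row $6$ is also visible in \cite[Table 1]{DMV}: the generators
listed there for the group $Q_{10}$ are a proper subset of those listed for
$Q_3$.
\end{remark}

\end{document}
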